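\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\title{The singular set of $BV^{\mathcal B}$ minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

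\begin{document}
\begin{abstract}
We estimate the singular set of local minimizers of strongly $\B$-quasiconvex functionals with linear growth, for any operator $\B$ of constant rank. This set was known to be Lebesgue negligible. We show that it is negligible for the Hausdorff measure with gauge $r^n|\log r|^\beta$, for every $\beta<1/4$.

This is optimal up to the value of $\beta$. Already for $\B=\nabla$ and a smooth integrand, the singular set can have positive measure for a gauge of this form, hence dimension $n$. If the integrand is also $C^2$ at infinity, as the area integrand is, the dimension is strictly less than $n$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
Franceschini \cite{F23} proved an $\eps$-regularity theorem for minimizers of strongly $\B$-quasiconvex functionals with linear growth, when $\B$ is elliptic and of first order. It gives regularity outside a closed set of measure zero. We study how large that set can be. We first describe the setting.

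\subsubsection{The operator $\B$}
Let $n\ge2$, $k\ge1$ and $\B=\sum_{|\alpha|=k}B_\alpha\partial^\alpha$, with linear maps $B_\alpha\colon\R^m\to\R^N$. We assume that the rank of $\widehat\B[\xi]=\sum\xi^\alpha B_\alpha$ is the same for all $\xi\in\R^n\setminus\{0\}$. Elliptic operators have this property. The wave cone is $\Lambda_\B=\bigcup_{\xi\neq0}\ran\widehat\B[\xi]$, and without loss of generality it spans $\R^N$.

\subsubsection{The integrand}
Write $\jb z=\sqrt{1+|z|^2}$. A continuous $g\colon\R^N\to\R$ is \emph{$\B$-quasiconvex} if $g(z)\le\int_Qg(z+\B\varphi)\,dx$ for all $z$ and all $\varphi\in C_c^\infty(Q,\R^m)$, with $Q$ the unit cube. We assume that, for some $L,\ell>0$,
\begin{gather}
|f(z)|\le L\jb z\text{ for all }z\in\R^N,\tag{H1}\label{H1}\\
f-\ell\jb\cdot\text{ is $\B$-quasiconvex},\tag{H2}\label{H2}\\
f\in C^2(\R^N).\tag{H3}\label{H3}
\end{gather}
For a measure $v=v^{ac}\,dx+v^s$ we use the standard convention
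\[
\int f(v):=\int f(v^{ac})\,dx+\int f^\infty\Big(\frac{dv^s}{d|v^s|}\Big)\,d|v^s|,\qquad f^\infty(z):=\lim_{t\to\infty}\frac{f(tz)}t .
\]

\subsubsection{Minimizers and their singular set}
Let $\Om\subset\R^n$ be open and bounded, and let $u$ be a distribution on $\Om$ such that $\B u$ is a finite measure. We call $u$ a \emph{local minimizer} if
\[
\int_\Om f(\B u)\le\int_\Om f(\B u+\B\varphi)
\]
whenever $\varphi\in L^1$ has compact support in $\Om$ and $\B\varphi$ is a measure.\footnote{These variations are also used in \cite{F23}, see (3.1) there. Smooth variations alone do not act on the singular part of $\B u$.} The \emph{singular set} $\Sigma_u$ is the complement in $\Om$ of the largest open set where $\B u$ is a continuous function.

We write $\Haus^{n,\beta}$ for the Hausdorff measure with gauge $r^n|\log r|^\beta$. For $\beta=0$ it is a multiple of the Lebesgue measure. The condition $\Haus^{n,\beta}(\Sigma)=0$ gets stronger as $\beta$ grows, and it holds for every $\beta$ if $\dim_\Haus\Sigma<n$.

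\begin{theorem}\label{thm:log}
Let $f$ satisfy \eqref{H1}, \eqref{H2}, \eqref{H3} and let $u$ be a local minimizer. Then $\B u\in C^{0,\gamma}_{\rm loc}(\Om\setminus\Sigma_u)$ for all $\gamma\in(0,1)$, and
\[
\Haus^{n,\beta}(\Sigma_u)=0\quad\text{for all }\beta<1/4.
\]
\end{theorem}

The logarithm improves to a power under the following regularity condition at infinity:
\begin{equation}
(t,z)\mapsto tf(z/t)\text{ has a $C^2$ extension to }\big([0,\infty)\times\R^N\big)\setminus\{0\}.\tag{H4}\label{H4}
\end{equation}

\begin{theorem}\label{thm:dim}
Let $f$ satisfy \eqref{H1}--\eqref{H4}. There is $\delta=\delta(\B,f)>0$ such that $\dim_\Haus\Sigma_u\le n-\delta$ for every local minimizer $u$.
\end{theorem}

Without \eqref{H4}, only the exponent in Theorem \ref{thm:log} can be improved.

\begin{theorem}\label{thm:ex}
Let $n\ge2$, $m=80$ and $\B=\nabla$. There are $\beta_0<\infty$, an integrand $f\in C^\infty(\R^{m\times n})$ satisfying \eqref{H1} and \eqref{H2}, and a local minimizer $u\in W^{1,1}(\Om,\R^m)$ on a cube $\Om$, such that
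\[
\Haus^{n,\beta_0}(\Sigma_u)>0.
\]
In particular $\dim_\Haus\Sigma_u=n$. For $n=2$ the set $\Sigma_u$ is compact.
\end{theorem}

\begin{remark}
If $\B$ is elliptic of first order and $f\in C^{2,1}_{\rm loc}$, then $u$ is $C^{2,\gamma}$ outside $\Sigma_u$ by \cite[Theorem 1.1]{F23}. So Theorem \ref{thm:log} sharpens that partial regularity result with no further hypothesis.
\end{remark}
\begin{remark}
Condition \eqref{H4} is compatible with any amount of non-convexity. Let $g$ be $\B$-quasiconvex with linear growth, $\varrho$ a mollifier, and $C$ large. Then $\max\{g,C|\cdot|-C'\}*\varrho+\ell\jb\cdot$ satisfies \eqref{H1}--\eqref{H4}, and such integrands approximate $g$ locally uniformly.
\end{remark}
\begin{remark}
We do not determine the critical exponent, which lies in $[1/4,\beta_0]$. Nor do we know whether \eqref{H4} can be weakened to $|f''(z)|\le L/\jb z$.
\end{remark}

\subsection{Comparison with earlier results}
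Evans' partial regularity theorem \cite{E86} was extended to linear growth by Gmeineder and Kristensen \cite{GK19}. Other elliptic operators were treated in \cite{G21,BK22,F23}, and all operators of constant rank by Irving, Li and Rai\c t\u a \cite{ILR26}. These works give $|\Sigma_u|=0$, and \cite{ILR26} lists the size of the singular set among the directions for further study. With linear growth, the dimension bounds known to us require convexity, see for instance \cite{FPS24,BGS26}.

For quasiconvex integrals of superlinear growth, Kristensen and Mingione \cite{KM07} proved $\dim_\Haus\Sigma_u<n$ for Lipschitz minimizers. De Filippis, Kristensen, Mingione and Strong \cite{DKMS26} removed the Lipschitz assumption, for growth $p\ge2$ and controlled second derivatives. From these two papers we take the idea of combining a Caccioppoli inequality with orthogonality between scales, and of improving the outcome to a power decay. Their estimates rest on uniform ellipticity, whereas \eqref{H2} degenerates at infinity in the radial direction. For Theorem \ref{thm:dim} we use that this degeneracy only matters near $\Lambda_\B$, and that there \eqref{H2} and \eqref{H4} force Jensen's inequality. The latter fact is a relative of the automatic convexity theorem of \cite{KK16}.

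Guerra and Tione \cite{GT26} constructed a planar minimizer of a strongly polyconvex integral with one singular point. Theorem \ref{thm:ex} follows their plan: $f$ has a well on the range of $\nabla u$, and this range is rigid because of identities between minors. The map, the identities and the passage to linear growth are different.

\subsection{Organization of the paper}
Section \ref{sec:prel} contains the notation and two linear estimates. The three theorems are proved in Sections \ref{sec:log}, \ref{sec:dim} and \ref{sec:ex}.

\section{Framework and Preliminaries}\label{sec:prel}
\subsection{General notation}
$Q_r(x)$ is the open cube with side $r$ and centre $x$, $Q_r=Q_r(0)$, and $(v)_Q=v(Q)/|Q|$. Constants in $\lesssim$ and $\approx$ depend on $\B$ and $f$, unless we say otherwise. For $j\in\mathbf Z$ put
\[
b_j:=2^{jn}\mathbf 1_{Q_{2^{-j}}},\qquad\rho_j:=b_j*b_{j+1}*b_{j+2}*\cdots,\qquad v^j:=v*\rho_j.
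\]
Then $\rho_j$ is a smooth even probability density supported in $\overline{Q_{2^{1-j}}}$, and
\begin{equation}\label{semi}
v^j=v^i*b_j*\dots*b_{i-1}\quad\text{for }j<i.
\end{equation}

\subsection{Known facts on $\B$ and $f$}
By \cite{R19} there is a homogeneous operator $\A$, of some order $k'\ge1$, with $\ker\widehat\A[\xi]=\ran\widehat\B[\xi]$ for $\xi\ne0$. In particular $\A\B=0$.

A $\B$-quasiconvex $g$ of linear growth is convex along the directions of $\Lambda_\B$ and globally Lipschitz \cite{FM99,R19,KK16}, so $g^\infty$ exists on $\Lambda_\B$. If $v$ is a measure with $\A v=0$, then $dv^s/d|v^s|\in\Lambda_\B$ almost everywhere for $|v^s|$ \cite{DR16}. Hence $\int g(v)$ is well defined, and it is continuous under area-strict convergence, in particular under mollification (see \cite[Section 2]{F23}). So the quasiconvexity inequality extends to compactly supported $\varphi$ for which $\B\varphi$ is a measure.

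\subsection{Estimates for $E$}
Let $E(y)=\jb y-1$ and $E^M(y)=ME(y/M)\approx\min\{|y|^2/M,|y|\}$. For a function $g$ differentiable at $z$ set $g_z(y)=g(z+y)-g(z)-g'(z)y$. Let $\tau(z)=(1,z)/\jb z$, a unit vector of $\R^{1+N}$. Direct computations give
\begin{gather}
E_z(w-z)=\jb w-\tau(z)\cdot(1,w)=\tfrac12\jb w|\tau(w)-\tau(z)|^2,\label{tilt}\\
\jb z^{-2}E^{\jb z}(y)\lesssim E_z(y)\lesssim E^{\jb z}(y),\label{comp}
\end{gather}
and, for $0<\eps<1$,
\begin{equation}\label{young}
|y|\lesssim\eps M+\frac{E^M(y)}\eps,\qquad
\min\Big\{\frac{|y|+|y'|}M,1\Big\}|y'|\lesssim\eps E^M(y)+\frac{E^M(y')}\eps.
\end{equation}
For a probability density $\omega$ we define the \emph{tilt excess}
\[
\Gamma(v;\omega):=\int\omega\jb v-\Big\langle\int\omega v\Big\rangle=\min_z\int\omega\,E_z(v-z).
\]
By \eqref{tilt} the minimum is attained at $z=\int\omega v$. We write $\Gamma(v;Q)$ if $\omega=\mathbf 1_Q/|Q|$.

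\subsection{Localizing the high frequencies}
All our variations come from the next lemma, a quantitative form of the projection argument of \cite{FM99}.

\begin{lemma}\label{lem:cut}
There are $\kappa\in(0,1/2)$ and $l_0\ge4/\kappa$, depending on $\B$, with the following property. Let $l\ge l_0$, $t=2^{-\kappa l}$, $z\in\R^N$ and $Q_s(a)\subset Q_{1-2t}$. Let $v$ be a finite measure with $\A v=0$ in $Q_1$. Then there are $\eta\in C_c^\infty(Q_{s+t}(a),[0,1])$ with $\eta=1$ on $Q_s(a)$, and $\varphi,R\in L^1$ supported in the support of $\eta$, such that
\[
\B\varphi=\eta\,(v-v^l)+R,\qquad\int\Psi(R)\le t\int_{Q_1}\Psi(v-z)
\]
for $\Psi=|\cdot|$ and for $\Psi=E^M$, $M>0$.
\end{lemma}
\begin{proof}
We may assume $z=0$. Take $\eta$ with $|\nabla^i\eta|\lesssim_it^{-i}$, and $\chi\in C_c^\infty(Q_1,[0,1])$ with the same bounds and $\chi=1$ on $Q_{1-t/2}$. Fix an even bump $\zeta$ equal to $1$ near $0$. Let $G$ and $H$ be the kernels of the multipliers $(1-\zeta(\xi))\widehat\B[\mathrm i\xi]^\dagger$ and $(1-\zeta(\xi))\widehat\A[\mathrm i\xi]^\dagger$, where $\dagger$ is the Moore--Penrose inverse. By constant rank these are smooth symbols of orders $-k$ and $-k'$. A Littlewood--Paley decomposition gives $|\nabla^iH(x)|\lesssim_i|x|^{-n-i}$ for all $i$, and $\|\nabla^i(G-G*\rho_l)\|_{L^1}\lesssim2^{-l/2}$ for $i<k$.

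Since $\widehat\B\widehat\B^\dagger+\widehat\A^\dagger\widehat\A$ is the identity,
\[
\B(G*\chi v)=\chi v-w,\qquad w:=\check\zeta*\chi v+H*\A(\chi v).
\]
Here $\A(\chi v)$ is a sum of derivatives of measures supported outside $Q_{1-t/2}$, with mass $\lesssim t^{-C}|v|(Q_1)$. So $|\nabla w|\lesssim t^{-C}|v|(Q_1)$ on $Q_{1-3t/4}$. Set $\psi=(G-G*\rho_l)*\chi v$ and $\varphi=\eta\psi$. If $2^{1-l}\le t/4$, the formula for $\B\varphi$ holds with $R=[\B,\eta]\psi-\eta(w-w*\rho_l)$. Thus $|R|\le K*(\mathbf 1_{Q_1}|v|)$ for a kernel $K\ge0$ with $\|K\|_{L^1}\lesssim t^{-C}2^{-l/2}$. For $\kappa$ small and $l_0$ large, $\|K\|_{L^1}\le t$, and Jensen's inequality concludes the proof.
\end{proof}

\subsection{Singular integrals that are bounded below}
A one-sided bound repairs the failure of the Calder\'on--Zygmund estimate in $L^1$. The argument is Stein's reverse weak-type inequality \cite{S69}; see \cite{GRS24} for related estimates.

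\begin{lemma}\label{lem:pos}
Let $\T$ be a Fourier multiplier from vector fields to real functions, with a $0$-homogeneous symbol that is smooth away from $0$. Let $p$ be bounded with compact support, and let $0\le h\in L^1(\R^n)$. If $\T p\ge-C_0-h$ in $Q_2$, then
\[
\int_{Q_1}E(\T p)\lesssim\int h+\int E(p).
\]
The constant depends on $C_0$ and on finitely many derivatives of the symbol on the sphere.
\end{lemma}
\begin{proof}
Call $I$ the right-hand side, and split $p=p_1+p_2$ with $\|p_1\|_2^2+\|p_2\|_1\lesssim I$. The function $a=C_0+h+\T p$ is nonnegative on $Q_2$. Testing it with a bump gives $\int_{Q_1}a\lesssim1+I$, which settles the case $I\ge1$.

Let $I\le1$. Take the Calder\'on--Zygmund cubes of $a$ in $Q_1$ at a large constant height $\lambda$; their sides are at most $1/8$. Fix a mollifier $\phi$ supported in $Q_4$ and positive on $\overline{Q_2}$. If $x$ lies in a selected cube of side $r$, then $\phi_r*a(x)\gtrsim\lambda$. For $\lambda$ large this gives $\phi_r*h(x)+|\phi_r*\T p(x)|\ge1$. The maximal operators $\sup_r|\phi_r*\cdot|$ and $\sup_r|\phi_r*\T\cdot|$ are bounded on $L^2$ and of weak type $(1,1)$ \cite{S93}. So the selected cubes have total volume $\lesssim I$, and $\int_{Q_1\cap\{a>\lambda\}}a\lesssim I$.

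Where $|\T p|>2(\lambda+C_0)$ we have $|\T p|\le2(h+a\mathbf 1_{\{a>\lambda\}})$. On the rest of $Q_1$ the integral of $|\T p|^2$ is $\lesssim I$, by the $L^2$ and weak $(1,1)$ bounds for $\T$.
\end{proof}

\section{Proof of Theorem \ref{thm:log}}\label{sec:log}
In this section $v=\B u$ for a local minimizer $u$. Minimality is invariant under $u\mapsto r^{-k}u(x_0+r\,\cdot)$, so we state local estimates on $Q_1$.

\subsection{Caccioppoli inequality}
\begin{proposition}\label{prop:cacc}
Let $Q_1\Subset\Om$, $z\in\R^N$ and $l\ge l_0$. Then
\begin{equation}\label{cacc1}
\int_{Q_{1/2}}E_z(v-z)\lesssim\int_{Q_{3/4}}|v^l-z|+2^{-\kappa l}\int_{Q_1}|v-z|.
\end{equation}
If $|z|\le\alpha$, then also
\begin{equation}\label{cacc2}
\int_{Q_{1/2}}E(v-z)\lesssim_\alpha\int_{Q_{3/4}}E(v^l-z)+2^{-\kappa l}\int_{Q_1}E(v-z).
\end{equation}
\end{proposition}
\begin{proof}
Let $\Psi=|\cdot|$ for \eqref{cacc1} and $\Psi=E$ for \eqref{cacc2}, and let $t=2^{-\kappa l}$. Choose $s\in[\frac12,\frac34-t]$ with $\int_{Q_{s+t}\setminus Q_s}\Psi(v-z)\lesssim t\int_{Q_1}\Psi(v-z)$. Apply Lemma \ref{lem:cut} to $Q_s$ and set
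\[
p=\B\varphi,\qquad q=v-z-p=(1-\eta)(v-z)+\eta(v^l-z)-R.
\]
Then $\int_{Q_{s+t}}\Psi(q)$ is controlled by the right-hand side of the claim. We add \eqref{H2}, tested with $\varphi$, to the minimality of $u$, tested with $-\varphi$:
\[
\ell\int E_z(p)\le\int_{Q_{s+t}}f(z+p)-f(z)+f(z+q)-f(z+p+q).
\]
The singular parts on the right cancel, because $p^s=\eta v^s$ and $q^s=(1-\eta)v^s$. The integrand is $\lesssim|q|$, and $E_z(p+q)\le E_z(p)+2|q|$. This gives \eqref{cacc1}.

If $|z|\le\alpha$, then $|f_z'(y)|\lesssim_\alpha\min\{|y|,1\}$. The integrand equals $f_z(p)-f_z(p+q)+f_z(q)$, so by \eqref{young} it is $\lesssim_\alpha\eps E(p)+E(q)/\eps$. By \eqref{comp} we can absorb the first term, and \eqref{cacc2} follows.
\end{proof}

\subsection{Excess decay}
Let $\Phi(x,r)=\fint_{Q_r(x)}E(v-(v)_{Q_r(x)})$. The next statement is the $\eps$-regularity theorem behind \cite{F23,ILR26}. We claim no novelty for it, but \eqref{cacc2} gives a short proof in our generality.

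\begin{proposition}\label{prop:eps}
For $\alpha>0$ and $\gamma\in(0,1)$ there is $\eps>0$ such that, if $Q_r(x)\Subset\Om$, $|(v)_{Q_r(x)}|\le\alpha$ and $\Phi(x,r)\le\eps$, then $v\in C^{0,\gamma}(Q_{r/2}(x))$.
\end{proposition}
\begin{proof}
By the iteration in \cite[Section 3.4]{F23}, it suffices to find $C_\alpha$ with this property: for each $\sigma\in(0,1/4)$, we have $\Phi(0,\sigma)\le C_\alpha\sigma^2\Phi(0,1)$ whenever $|(v)_{Q_1}|\le\alpha$ and $\Phi(0,1)$ is small enough.

So let $v_i=\B u_i$ be minimizers on $Q_1$ with means $z_i\to z$, $|z_i|\le\alpha$, and excesses $0<\lambda_i^2=\Phi_i(0,1)\to0$. By \eqref{young}, a subsequence of $(v_i-z_i)/\lambda_i$ converges weakly$^*$ to a measure $h$ with $|h|(Q_1)\lesssim1$ and $\A h=0$. Smooth variations give $\B^*f'(v_i^{ac})=0$. Moreover $|v_i^s|(Q_1)\le\lambda_i^2$, and $|f'_{z_i}(y)-f''(z_i)y|\le\eps|y|+C_\eps E(y)$ for every $\eps>0$. Hence $\B^*f''(z)h=0$.

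By \eqref{H2}, $f''(z)[y,y]\gtrsim_\alpha|y|^2$ on $\Lambda_\B$. So the two equations for $h$ form an elliptic system, and $\|h\|_{C^1(Q_{1/2})}\lesssim_\alpha1$. Apply \eqref{cacc2} on $Q_{2\sigma}$ at the point $z_i+\lambda_ih(0)$. Mollification turns weak$^*$ convergence into locally uniform convergence, so
\[
\limsup_i\lambda_i^{-2}\Phi_i(0,\sigma)\lesssim_\alpha\sigma^2+2^{-\kappa l}\sigma^{-n}.
\]
Now let $l\to\infty$.
\end{proof}

\subsection{A covering lemma}\label{sub:loc}
Monotone functions are differentiable almost everywhere. So each point of $\Om$ is the centre of a cube which, rescaled to $Q_1\Subset\Om$, satisfies
\begin{equation}\label{layer}
|v|(Q_1\setminus Q_{1-t})=O(t).
\end{equation}
It suffices to estimate $\Sigma_u\cap Q_{1/2}$ for such a cube. From now on $v$ is the restriction of $\B u$ to $Q_1$, seen as a measure on $\R^n$, and $\Gamma_j(x):=\Gamma(v;Q_{2^{-j}}(x))$. Constants in the rest of this section may depend on $u$.

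\begin{lemma}\label{lem:cover}
Let $\psi(r)$ be $r^{-a}$ or $|\log r|^a$, with $a>0$. Suppose that an increasing sequence of integers $j_i$ and numbers $M_i\ge1$, $d_i>0$ satisfy, for large $i$,
\[
\int_{Q_{3/4}\cap\{\jb v*b_{j_i-2}\le M_i\}}\Gamma_{j_i}\le d_i,\qquad\sum_iM_i\sqrt{d_i}<\infty,\qquad\sum_i\frac{\psi(2^{-j_{i+1}})}{M_i}<\infty.
\]
Then $\Sigma_u\cap Q_{1/2}$ is negligible for the Hausdorff measure with gauge $r^n\psi(r)$.
\end{lemma}
\begin{proof}
Let $\mathcal D_i$ be the family of dyadic cubes of side $2^{-j_i-2}$ that meet $Q_{1/2}$. For $P\in\mathcal D_i$ put $z_P=(v)_{3P}$ and $\mathcal E(P)=\int_{3P}E_{z_P}(v-z_P)$. Call $P$ light if $\int_{17P}\jb v\le M_i|P|$. In that case $\jb{z_P}\le M_i$, and $\jb v*b_{j_i-2}\le M_i$ on $P$. Since $3P\subset Q_{2^{-j_i}}(x)$ for $x\in P$, we have $\mathcal E(P)\le4^n\int_P\Gamma_{j_i}$. So $\sum_{P\text{ light}}\mathcal E(P)\lesssim d_i$. By Jensen's inequality,
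\[
\sum_{P'\in\mathcal D_{i+1},\,P'\subset P}|P'|\,E_{z_P}(z_{P'}-z_P)\le\mathcal E(P).
\]
At stage $i$ we discard
\begin{itemize}
\item the cubes $P\in\mathcal D_i$ that are not light, or have $\mathcal E(P)>M_id_i|P|$;
\item the cubes $P'\in\mathcal D_{i+1}$ inside a light $P\in\mathcal D_i$ with $E_{z_P}(z_{P'}-z_P)>M_id_i$.
\end{itemize}
Their total volume is $\lesssim1/M_i$. By the third hypothesis, the points discarded infinitely often form a negligible set.

Take any other $x\in Q_{1/2}$. Let $P_i\in\mathcal D_i$ contain $x$, and put $z_i=z_{P_i}$. For large $i$, \eqref{comp} gives $E((z_{i+1}-z_i)/\jb{z_i})\lesssim M_i^2d_i$, hence $\jb{z_{i+1}}\le(1+CM_i\sqrt{d_i})\jb{z_i}$. So $(z_i)$ is bounded. Using \eqref{comp} again, $\fint_{3P_i}E(v-z_i)\to0$. Proposition \ref{prop:eps} then applies on $Q_{2^{-j_i-1}}(x)\subset3P_i$ for large $i$, and $x\notin\Sigma_u$.
\end{proof}

\subsection{Choice of the scales}
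Let $0<\beta<\beta'<1/4$. Fix a large $i$, put $l=\lceil i/\kappa\rceil$, and let $M$ range in $\{1,2,4,\dots,2^i\}$. By \eqref{semi}, the numbers $a_j^M=\int E^M(v^j)$ increase with $j$ and lie in $[0,|v|(Q_1)]$. Summing $a^M_{j+l}-a^M_j$ over $M$ and over $j\in[2^i,2^{i+1})$, we find one such $j$ with
\[
a_{j+l}^M-a_j^M\lesssim i^22^{-i}\quad\text{for all }M.
\]
Let $z=v^{j+l}*b_j$. By \eqref{semi}, $\int E^M(z)\ge a_j^M$. Therefore
\[
\int_{\R^n}\fint_{Q_{2^{-j}}(x)}(E^M)_{z(x)}\big(v^{j+l}-z(x)\big)\,dx=a^M_{j+l}-\int E^M(z)\lesssim i^22^{-i}.
\]
The set $U_M=\{x\in Q_{3/4}:M/2<\jb{z(x)}\le M\}$ has measure $\lesssim1/M$. On it $(E^M)_{z(x)}\gtrsim E^M$, by \eqref{comp} and scaling. So \eqref{young} with $\eps=2^{-i/2}$ yields
\[
\int_{U_M}\fint_{Q_{2^{-j}}(x)}|v^{j+l}-z(x)|\,dx\lesssim i^22^{-i/2}.
\]
We apply \eqref{cacc1} on $Q_{2^{-j}}(x)$ at the point $z(x)$, integrate in $x$ and sum over $M$:
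\[
\int_{Q_{3/4}\cap\{\jb z\le2^i\}}\Gamma_{j+1}\lesssim i^32^{-i/2}.
\]
Since $\jb z\le2^n\jb v*b_{j-1}$, Lemma \ref{lem:cover} applies with $j_i=j+1$, $M_i=2^{\beta'i}$, $d_i=Ci^32^{-i/2}$ and $\psi(r)=|\log r|^\beta$. Thus $\Haus^{n,\beta}(\Sigma_u)=0$. H\"older continuity outside $\Sigma_u$ follows from Proposition \ref{prop:eps}.\qed

\section{Proof of Theorem \ref{thm:dim}}\label{sec:dim}
We now assume \eqref{H4} and put $g=f-\frac\ell2\jb\cdot$. We will show that $\int\Gamma_j$ decays geometrically. Minimality bounds $\int f(v)-f(v^j)$ from above, so the task is to bound $\int g(v)-g(v^j)$ from below.

\subsection{Convexity near the wave cone}
\begin{lemma}\label{lem:conv}
We have $|g_z(y)|\lesssim E_z(y)$ and $|g_z'(y)|\lesssim\min\{|y|/\jb z,1\}$. Moreover there is $\gamma_0>0$ such that $g_z\ge0$ whenever $\dist(\tau(z),\{0\}\times\Lambda_\B)\le2\gamma_0$.
\end{lemma}
\begin{proof}
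Let $G(t,z)=tg(z/t)$, extended as in \eqref{H4}. For $p,\tau$ in the closed upper unit hemisphere put
\[
D(p,\tau)=G(p)-G'(\tau)p=G(p)-G(\tau)-G'(\tau)(p-\tau).
\]
Then $g_z(w-z)=\jb wD(\tau(w),\tau(z))$ and $g'(z)=\partial_zG(\tau(z))$. The two bounds follow from \eqref{H4}, \eqref{tilt} and $|\tau(w)-\tau(z)|\le2|w-z|/\jb z$.

Let $e\in\Lambda_\B$ be a unit vector, $\tau_0=(0,e)$ and $G_0=G-\frac\ell2|\cdot|$. By \eqref{H2}, the function $s\mapsto G_0(1,w+se)-sG_0(\tau_0)$ is convex. As $s\to\infty$ it has the finite limit $G_0'(\tau_0)(1,w)$, so it is nonincreasing. Hence $G_0(1,w)\ge G_0'(\tau_0)(1,w)$ for all $w$, which means
\[
D(p,\tau_0)\ge\tfrac\ell4|p-\tau_0|^2\quad\text{for all }p.
\]
In particular $G''(\tau_0)$ is positive definite on $\tau_0^\perp$. If $p$ and $\tau$ are in a small neighbourhood of $\tau_0$, then $p-\tau$ is almost orthogonal to $\tau_0$, and Taylor's formula gives $D(p,\tau)\ge0$. For $p$ outside this neighbourhood, $D(p,\tau)\ge0$ by continuity, once $\tau$ is close enough to $\tau_0$. Finally, by constant rank the admissible $\tau_0$ form a compact set.
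\end{proof}

\subsection{A second excess}
Away from the wave cone we must also control radial oscillations. Set
\begin{gather*}
\chi(z)=\big(\dist(\tau(z),\{0\}\times\Lambda_\B)-\gamma_0\big)_+,\qquad W(z)=\chi(z)\jb z^{1/2},\\
d(w,z)=E_z(w-z)+\chi(z)^2E^{\jb z}(w-z),\qquad X(v;\omega)=\inf_z\int\omega\,d(v,z).
\end{gather*}
Note that $0\le\chi\le1$ and that $d$ is convex in $w$. By \eqref{tilt},
\begin{equation}\label{W}
|W(w)-\chi(z)\jb w^{1/2}|^2\le2E_z(w-z).
\end{equation}
In the next three lemmas $v$ is any smooth bounded field on $\R^n$.

\begin{lemma}\label{lem:X}
If $\bar z=\int\omega v$, then
\[
\int\omega\,d(v,\bar z)\approx X(v;\omega)\approx\Gamma(v;\omega)+\inf_{c\ge0}\int\omega|W(v)-c|^2.
\]
\end{lemma}
\begin{proof}
We have $E^{\jb z}(w-z)\approx|w-z|^2/(\jb w+\jb z)$ and $|w-z|^2=(\jb w-\jb z)^2+2\jb zE_z(w-z)$. With \eqref{W} this gives
\[
d(w,z)\approx E_z(w-z)+|W(w)-W(z)|^2.
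\]
So each quantity in the statement controls the next one. Write $\Gamma=\Gamma(v;\omega)$. From \eqref{W} and $\int\omega\jb v=\jb{\bar z}+\Gamma$ we get $\big|\|W(v)\|_{L^2(\omega)}-W(\bar z)\big|\lesssim\sqrt\Gamma$. Hence $|c-W(\bar z)|\lesssim\sqrt\Gamma+\|W(v)-c\|_{L^2(\omega)}$ for $c\ge0$, and the last quantity controls the first.
\end{proof}

\begin{lemma}\label{lem:korn}
For every $\eps>0$ there are $l_1$ and $C$ such that, if $\A v=0$ in $Q_1$,
\[
\int_{Q_{1/8}}X(v;Q_{2^{-l_1}}(x))\,dx\le\eps X(v;Q_1)+C\,\Gamma(v;Q_1).
\]
\end{lemma}
\begin{proof}
Let $\theta=2^{-l_1}$ be small. Put $z=(v)_{Q_1}$, $M=\jb z$, $\tau=\tau(z)$, $\Gamma=\Gamma(v;Q_1)$ and $S=\int_{Q_1}E((v-z)/M)$. The left-hand side is at most $\int_{Q_1}d(v,z)=\Gamma+\chi(z)^2MS$. So we may assume $\chi(z)>0$ and $\Gamma\le\theta^4MS$. Let $a=\jb v/M$. By Lemma \ref{lem:X} and \eqref{W}, the left-hand side is $\lesssim\Gamma+\chi(z)^2M\,I$, where
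\[
I=\int_{Q_{1/8}}\inf_{c\ge0}\fint_{Q_\theta(x)}(\sqrt a-\sqrt c)^2\,dx.
\]
Since $\chi(z)^2MS\lesssim X(v;Q_1)$, it is enough to prove $I\lesssim\theta S$.

\textbf{Step 1.} Write $(1,v)/M=t\tau+p$ with $p\perp\tau$, and $h=a-t$. By \eqref{tilt}, $h\ge0$ and $\int_{Q_1}h=\Gamma/M\le\theta^4S$. Also $S\le1+\int_{Q_1}a\le2+\theta^4S$, so $S\le3$. We have $|p|^2\le2ah$ and $\int_{Q_1\cap\{a>2\}}a\lesssim S$. Splitting at $a=2$ and using the Cauchy--Schwarz inequality, we get $\int_{Q_1}E(p)\lesssim\theta^2S$.

\textbf{Step 2.} The field $y=(0,v-z)/M=(t-1)\tau+p$ is annihilated in $Q_1$ by the operator $(y_0,y')\mapsto(\nabla^{k'}y_0,\A y')$. The symbol $A(\xi)$ of this operator has kernel $\{0\}\times\ran\widehat\B[\xi]$. As $\chi(z)>0$, we have $|A(\xi)\tau|\gtrsim|\xi|^{k'}$. Let $\T$ be the multiplier with symbol $q\mapsto-A(\xi)\tau\cdot A(\xi)q/|A(\xi)\tau|^2$, so that $\T(\phi\tau)=-\phi$ for scalar $\phi$.

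Fix $\eta\in C_c^\infty(Q_1,[0,1])$ equal to $1$ on $Q_{3/4}$, and put $s=-\T(\eta y)$. The symbol of $\T$ factors through $A(\xi)$. So, as for $w$ in Lemma \ref{lem:cut}, $\|s\|_{C^1(Q_{1/2})}\lesssim\|y\|_{L^1(Q_1)}\lesssim\sqrt S$. In $Q_{1/2}$ we have
\[
0\le a=1+s+h+\T(\eta p).
\]
Lemma \ref{lem:pos}, rescaled, gives $\int_{Q_{1/4}}E(a-1-s)\lesssim\theta^2S$.

\textbf{Step 3.} With $c(x)=1+s(x)$ we obtain $\int_{Q_{1/8}}\fint_{Q_\theta(x)}E(a-c(x))\,dx\lesssim\theta^2S$. If $|s|\le1/2$ on $Q_{1/8}$, then $(\sqrt a-\sqrt c)^2\lesssim E(a-c)$ and $I\lesssim\theta^2S$. Otherwise $S\gtrsim1$, and $(\sqrt a-\sqrt{c_+})^2\le|a-c|\lesssim\theta+E(a-c)/\theta$ gives $I\lesssim\theta S$.
\end{proof}

\subsection{An approximate Jensen inequality}
\begin{lemma}\label{lem:jensen}
For every $\eps>0$ there are $l_2$ and $C_\eps$ such that, if $l\ge l_2$ and $\A v=0$ in $Q_1$,
\[
\int\rho_2\,g(v)-g\Big(\int\rho_2v\Big)\ge-\eps X(v;Q_4)-C_\eps X(v^l;Q_2).
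\]
\end{lemma}
\begin{proof}
Let $\omega=b_{-1}*\rho_l$, $z=\int\omega v=(v^l)_{Q_2}$ and $M=\jb z$. Since $\mathbf 1_{Q_1}\lesssim\omega\lesssim\mathbf 1_{Q_4}$, Lemma \ref{lem:X} gives
\[
\int_{Q_1}d(v,z)\lesssim X(v;Q_4),\qquad\int_{Q_1}d(v^l,z)\lesssim X(v^l;Q_2).
\]
The left-hand side of the claim equals $\int\rho_2\,g_z(v-z)-g_z(\int\rho_2v-z)$. By Lemma \ref{lem:conv}, \eqref{semi} and convexity of $E_z$, we have $|g_z(\int\rho_2v-z)|\lesssim\int_{Q_1}E_z(v^l-z)$. If $\chi(z)\le\gamma_0$, then $g_z\ge0$ and we are done.

Otherwise $E^M(\cdot-z)\lesssim d(\cdot,z)$. For $a\in Q_{1/4}$ apply Lemma \ref{lem:cut} to $Q=Q_{1/4}(a)$, and let $Q^+=Q_{1/4+t}(a)$. By quasiconvexity, $\int_{Q^+}g_z(\B\varphi)\ge0$. On $Q$ we have $\B\varphi=(v-z)-(v^l-z-R)$. Lemma \ref{lem:conv} and \eqref{young} therefore give, for $0<\eps'<1$,
\begin{align*}
-\int_Qg_z(v-z)\lesssim{}&\Big(\eps'+\frac t{\eps'}\Big)\int_{Q_1}E^M(v-z)+\frac1{\eps'}\int_{Q_1}E^M(v^l-z)\\
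&+\int_{Q^+\setminus Q}E^M(v-z).
\end{align*}
Integrate against $\rho_3(a)\,da$. Since $\rho_2=b_2*\rho_3$, the left side becomes $-4^{-n}\int\rho_2\,g_z(v-z)$. The last term becomes $\lesssim t\int_{Q_1}E^M(v-z)$. Choose $\eps'$ small, and then $l_2$ large.
\end{proof}

\subsection{Iteration}
Let $v$ be again the localized measure of Section \ref{sub:loc}. Constants in $O(\cdot)$ may depend on $u$. The other constants do not.

\textbf{Step 1.} Apply Lemma \ref{lem:cut} with $l=j$, $z=0$ and the cube $Q_{1-2t}$. By \eqref{layer}, the measure $v-\B\varphi-v^j=(1-\eta)(v-v^j)-R$ has mass $O(t)$. Since $u$ is minimal and $f$ is Lipschitz,
\begin{equation}\label{min}
\int_{\R^n}f(v)-f(v^j)\le O(2^{-\kappa j}).
\end{equation}
Fix $j_0$. If $i_0>j_0$ is large, the smooth field $\tilde v=v^{i_0}$ also satisfies \eqref{min} for $0\le j\le j_0$. All indices below lie in $[0,j_0]$, and no constant depends on $j_0$ or $i_0$. Put
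\[
X_j(h)=\int_{\R^n}X(h;Q_{2^{-j}}(x))\,dx,\quad X_j=X_j(\tilde v),\quad D_j=\int_{\R^n}E(\tilde v)-E(\tilde v^j).
\]
By \eqref{semi}, $D_j$ is nonnegative and nonincreasing.

\textbf{Step 2.} We rescale Lemmas \ref{lem:korn} and \ref{lem:jensen} to side $2^{-j}$ and integrate over all centres. The constraint $\A h=0$ fails only within distance $O(2^{-j})$ of $\partial Q_1$. Those centres contribute $O(2^{-j})$, by \eqref{layer}, the bound $X(h;Q)\le2\fint_Q|h|$ and the Lipschitz continuity of $g$. For $h=\tilde v$, or $h=\tilde v^{i'}$ with $i'>j$, Lemma \ref{lem:korn} with $\eps=8^{-n}/2$ gives
\[
X_{j+l_1}(h)\le\tfrac12X_j(h)+C\int\big(E(h)-E(h*b_j)\big)+O(2^{-j}).
\]
By \eqref{semi}, the integral is at most $D_j$ in the first case and $D_j-D_{i'}$ in the second. Also $X_{j+1}(h)\le2^nX_j(h)$, and by convexity $X_{i+1}(\tilde v^{i'})\le2^nX_i$ for $i'\ge i+2$. Iterating, we find $a,C_0>0$ such that for $i<j<i'$
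\begin{align}
X_j&\le C_0\big(2^{-a(j-i)}X_i+D_i\big)+O(2^{-i}),\label{X1}\\
X_j(\tilde v^{i'})&\le C_0\big(2^{-a(j-i)}X_i+D_i-D_{i'}\big)+O(2^{-i}).\label{X2}
\end{align}
Since $f=g+\frac\ell2\jb\cdot$, Lemma \ref{lem:jensen} and \eqref{min} give, for $i'\ge j+l_2$,
\begin{equation}\label{D}
\tfrac\ell2D_{i'}\le\tfrac\ell2D_{j+2}\le\eps X_{j-2}+C_\eps X_{j-1}(\tilde v^{i'})+O(2^{-\kappa j}).
\end{equation}

\textbf{Step 3.} Insert \eqref{X1} and \eqref{X2} in \eqref{D}, with $j-i\ge3$ so large that $C_\eps2^{-a(j-i-1)}\le\eps$. After renaming $\eps$, we find that for every $\eps>0$ there are $K\ge1$ and an integer $l$ with
\begin{align*}
D_{i+l}&\le\eps(X_i+D_i)+K(D_i-D_{i+l})+O(2^{-\kappa i}),\\
X_{i+l}&\le\tfrac14X_i+C_0D_i+O(2^{-i}).
\end{align*}
As $C_0$ does not depend on $\eps$, we can take $\eps(1+2C_0)=1/2$. Then $Y_i=(K+1)D_i+2\eps X_i$ satisfies
\[
Y_{i+l}\le\frac{K+1/2}{K+1}\,Y_i+O(2^{-\kappa i}).
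\]
Hence $D_j=O(2^{-2\delta j})$ for some $\delta=\delta(\B,f)>0$. Letting $i_0\to\infty$ and then $j_0\to\infty$,
\[
\int_{\R^n}\Gamma_j=\int_{\R^n}E(v)-E(v*b_j)\le\int_{\R^n}E(v)-E(v^j)=O(2^{-2\delta j}).
\]
For $0<s<s'<\delta$, Lemma \ref{lem:cover} applies with $j_i=i$, $M_i=2^{s'i}$ and $\psi(r)=r^{-s}$. Thus $\dim_\Haus\Sigma_u\le n-\delta$.\qed

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}
Until the last paragraph $n=2$. We identify $\R^2$ with $\mathbf C$, and complex numbers with conformal matrices. All implicit constants are absolute. We will fix, in this order, a large constant $C_1$, a small constant $\mu$ and a large constant $C_2$.

\subsection{Building blocks}
Let $\eps_j\in(0,1/100]$ for $j\ge0$. The square $S_0=[-1,1]^2$ has generation $0$. A square $S$ of generation $j$, with centre $c_S$ and half-side $r_j$, has four \emph{children} $S'$. Their centres are $c_S+(\pm r_j/2,\pm r_j/2)$ and their half-side is $r_{j+1}=(\frac12-6\eps_j)r_j$. Let $\K$ be the resulting Cantor set. Let $S^i$ be the closed square with centre $c_S$ and half-side $(1-i\eps_j)r_j$, so that the children lie in $S^6$. Put
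\[
P_S=\operatorname{int}S^1\setminus\bigcup_{S'}(S')^4,\qquad X=S_0^3\setminus\K.
\]
For $\iota\in\{0,1\}$ let $P^\iota$ be the union of the sets $P_S$ with generation of parity $\iota$. This union is disjoint. The \emph{generation of a point} $x\in X$ is that of the last square $S$ with $x\in S^3$. We have $x\in P_S$, and $x\in P_{\tilde S}$ only if the generations of $S$ and $\tilde S$ differ by at most one.

To each $S$ we attach the following objects, where $\eps=\min\{\eps_j,\eps_{j+1}\}$.
\begin{itemize}
\item Smooth functions $\zeta_S,\vartheta_S,\zeta'_S$. They are supported in the interiors of $S^0,S^2,S^4$ and equal to $1$ on $S^1,S^3,S^5$ respectively, and $\int\vartheta_S=0$.
\item The field $q_S=(\zeta_S-\sum_{S'}\zeta'_{S'})(x-c_S)^2/(2r_j)$.
\item Fields $\sigma_{S,a}$, for nine colours $a$. Let $h=\eps r_j/10$. Take the discs $B_h(c)$, $c\in c_S+h\mathbf Z^2$, that meet $S^2\setminus\bigcup\operatorname{int}(S')^3$. Their union is connected and $B_{2h}(c)\subset P_S$. Colour them by the class of $c$ modulo $3h\mathbf Z^2$. Write $\vartheta_S-\sum\vartheta_{S'}$ as a sum of smooth functions with zero mean, each compactly supported in one disc. (Use a partition of unity, and move the masses along a spanning tree of overlapping discs.) Bogovski\u\i's operator \cite[Section III.3]{Ga11} on each disc gives smooth fields $\sigma_{S,a}$, supported in the discs of colour $a$, with
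\[
\sum_a\dv\sigma_{S,a}=\vartheta_S-\sum_{S'}\vartheta_{S'}.
\]
\item The fields $\xi_{S,a}=\sum_c\phi(|x-c|/h)(x-c)$, summed over the discs of colour $a$. Here $\phi$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[5/4,\infty)$. Then $|\nabla\xi_{S,a}|\lesssim1$, $\det(\mathrm{Id}-\nabla\xi_{S,a})\ge0$, and $\nabla\xi_{S,a}=\mathrm{Id}$ on the support of $\sigma_{S,a}$.
\end{itemize}
The fields $q_S,\sigma_{S,a},\xi_{S,a}$ vanish outside $S$ and near its grandchildren. Within a generation we make the same choices, up to translation. Rescale $S$ to $S_0$, dividing the fields by $r_j$. Then all these objects have $C^2$ norm at most $\eps^{-p_0}$, and $|\vartheta_S|\le\eps_j^{-p_0}$, for an absolute $p_0\ge1$.

\subsection{The map}
We now choose $\eps_j$ and amplitudes $\delta_j$, starting from $\delta_0=1$. A step $j\to j+1$ is \emph{up}, \emph{flat} or \emph{down} if $\delta_{j+1}/\delta_j$ is $1+\mu$, $1$ or $(1+\mu)^{-1}$. The steps come in cycles, with parameters $J_1=1000$ and $J_{i+1}=J_i^2$. With $l=\lceil C_2\log J\rceil$, the cycle with parameter $J$ consists of
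\begin{itemize}
\item[(a)] $l$ steps up, then $l$ steps down;
\item[(b)] $l$ flat steps;
\item[(c)] steps down until $\delta_j\le J^{-p_0}$, then $J+6$ flat steps, then steps up until $\delta_j=1$;
\item[(d)] $l$ flat steps.
\end{itemize}
We set $\eps_j=1/J$ for $J$ consecutive generations in the flat part of (c), at least three steps from its ends. These generations are \emph{thin}. The others are \emph{ordinary} and have $\eps_j=1/100$. Let $t_0=1/\mu$, $t_{j+1}=t_j+\delta_j$ and $\alpha_j=\max\{\delta_j,1\}$. Then $t_j\to\infty$ and, by induction,
\begin{equation}\label{alpha}
\alpha_j\le\mu t_j,\qquad|\alpha_i-\alpha_j|\le\mu|t_i-t_j|.
\end{equation}

\begin{lemma}\label{lem:size}
For some $\beta_0$, the set $\K$ carries a probability measure $\nu$ with $\nu(B_r(x))\le Cr^2|\log r|^{\beta_0}$ for all $x$ and all small $r$.
\end{lemma}
\begin{proof}
We have $4^jr_j^2=\prod_{i<j}(1-12\eps_i)^2$. A cycle has $O(\log J)$ ordinary generations and $J$ thin ones, so it multiplies this product by at least $J^{-C}$, with $C=C(\mu,C_2)$. If $j$ lies in the $i$-th cycle, $i\ge2$, then $j\ge J_i^{1/2}$ and $J_1\cdots J_i\le J_i^2$. Hence $4^{-j}\le r_j^2j^{4C}$, and $j\le2|\log r_j|$. Give mass $4^{-j}$ to each square of generation $j$. A disc of radius $r\in(r_{j+1},r_j]$ meets boundedly many of them.
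\end{proof}

Number the four positions of a child by $\pi(S')\in\{0,1,2,3\}$. Put $s_{S_0}=0$ and $s_{S'}=\pi(S')+s_S/10$, so that $0\le s_S\le10/3$. The \emph{label} of a square of generation $j$ is $z_S=t_j+\mathrm i\delta_js_S$. It determines $S$. Let $z_S^-$ be the label of the grandparent of $S$, or $t_0$ if there is none. Summing over all squares whose generation $j$ has parity $\iota$, define
\begin{gather*}
w^\iota=t_0x+\sum(z_S-z_S^-)\,\zeta_S\,(x-c_S),\qquad q^\iota=\sum\delta_jq_S,\\
\sigma^{\iota,a}=\sum\delta_j\sigma_{S,a},\qquad\xi^{\iota,a}=\sum\alpha_j\xi_{S,a}.
\end{gather*}
These $40$ planar fields form our map $u\colon S_0\to\R^{80}$. It is smooth outside $\K$.

A summand of generation $j$ has gradient $\lesssim\alpha_j$, because $\delta_j\le J^{-p_0}$ near thin generations. After $i$ ordinary generations the squares have total area at most $4(0.8)^i$. At that point $\alpha_j\le e^{\mu i}$, and a run of thin generations starting there has length $J\le e^{\mu i}$. So $|\K|=0$ and the series converge in $W^{1,1}$.

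Let $e\in\R^{80\times2}$ have $\frac12\mathrm{Id}$ in the blocks of $w^0$ and $w^1$, and zeros elsewhere. It has norm one and rank two. If $S$ has generation $j$ and parity $\iota$, the sums over its ancestors telescope, and
\begin{equation}\label{chart}
\nabla w^\iota=z_S,\qquad\nabla q^\iota=\delta_j\frac{x-c_S}{r_j},\qquad|\nabla u-2t_je|\lesssim\alpha_j\qquad\text{on }P_S.
\end{equation}
At a point of generation $j$ we have, for $\mu$ small,
\begin{equation}\label{div}
\sum_{\iota,a}\dv\sigma^{\iota,a}=\delta_j+(\delta_{j+1}-\delta_j)\sum_{S'}\vartheta_{S'}\ge\frac{\delta_j}2,
\end{equation}
since $\delta_{j+1}=\delta_j$ when the generation $j+1$ is thin.

By \eqref{chart} and \eqref{alpha}, $\nabla u$ is a proper immersion of $X$. It is also injective. Indeed, if $\nabla u(x)=\nabla u(\tilde x)$, then by \eqref{div} some $\nabla\sigma^{\iota,a}$ is nonzero at both points. So both lie in $P^\iota$, and \eqref{chart} gives $x=\tilde x$. Consequently
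\[
Z=\nabla u(X)\quad\text{and}\quad Z_0=\nabla u(S_0^4\setminus\K)
\]
are closed, and $\dist^2(\cdot,Z)$ is smooth near $Z_0$. A matrix $\nabla u(x)\in Z$ inherits the generation of $x$.

\subsection{Rigidity through minors}
For a bounded random matrix $B$ put $\Var B=\Ex|B-\Ex B|^2$. Let $\Cov B$ be the expectation of the vector of all $2\times2$ minors of $B-\Ex B$.

\begin{lemma}\label{lem:minors}
There is an absolute $p_1\ge1$ with the following property. Let $\I$ be a finite interval of generations, $\alpha>0$ and $0<\eps\le1/100$. Assume that for all $j$ within distance $3$ of $\I$
\[
\eps_j\ge\eps,\qquad\delta_j\ge\eps\alpha,\qquad|\alpha_j/\alpha-1|\le\eps^{p_1}.
\]
Then $\Var B\le\eps^{-p_1}|\Cov B|$ for every random $B\in Z$ with generation in $\I$.
\end{lemma}
\begin{proof}
Write $B=\nabla u(x)$ for a random point $x$. Dividing $u$ and all amplitudes by $\alpha$, we may assume $\alpha=1$. Let $\hat u$ be the map obtained by replacing every $\alpha_j$ by $1$ in the fields $\xi^{\iota,a}$. Write $\hat B=\nabla\hat u(x)$, $B=\hat B+\eps^{p_1}B'$ and $c=|\Cov\hat B|$. Below, $\Theta$ and $\Theta'$ denote powers of $1/\eps$ whose exponents are absolute and independent of $p_1$.

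\textbf{Step 1.} We show that $\mathbb P(x\notin P^\iota)\le\Theta c$ for some $\iota$. By \eqref{div} we can choose $(\iota,a)$ so that, with $H=\nabla\sigma^{\iota,a}(x)$, some row $\Ex H_l$ has length $\gtrsim\eps$. Let $Y=\mathrm{Id}-\nabla\hat\xi^{\iota,a}(x)$. At each point $Y=0$ or $H=0$, so $Y_i\wedge H_l=0$ for both rows $Y_i$ of $Y$. It follows that
\[
|\Ex Y_i\wedge\Ex H_l|=\big|\Ex\big[(Y_i-\Ex Y_i)\wedge(H_l-\Ex H_l)\big]\big|\le c.
\]
So both rows of $\Ex Y$ are within $\Theta c$ of one line through the origin. As $|Y|\lesssim1$, we get $|\det\Ex Y|\le\Theta c$, and then $\Ex\det Y\le\Theta c$. But $\det Y\ge0$ everywhere, and $\det Y=1$ outside $P^\iota$.

\textbf{Step 2.} Let $\tilde x$ be an independent copy of $x$, and let $\Delta$ denote the difference of the values at $x$ and $\tilde x$. Let $\mathcal N=\det(\Delta\nabla w^\iota)+\det(\Delta\nabla q^\iota)$, so that $|\Ex\mathcal N|\le4c$. We claim that
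\begin{equation}\label{pairs}
|\Delta\hat B|^2+|\Delta B'|^2\le\Theta\mathcal N+\Theta'\,\mathbf 1_{\{x\notin P^\iota\text{ or }\tilde x\notin P^\iota\}}.
\end{equation}
By \eqref{chart} we always have $\Delta\hat B=2(t_j-t_{\tilde\jmath})e+O(1)$ and $\Delta B'=O(1)$, where $j,\tilde\jmath$ are the generations. Hence $\mathcal N\ge\frac12(t_j-t_{\tilde\jmath})^2-O(1)$. This proves \eqref{pairs} when the indicator is $1$.

Now let $x\in P_S$ and $\tilde x\in P_{\tilde S}$, with $S,\tilde S$ of parity $\iota$. Then $\mathcal N=|z_S-z_{\tilde S}|^2+\frac12|\Delta\nabla q^\iota|^2$. If $|z_S-z_{\tilde S}|\ge\eps/2$, then \eqref{pairs} follows again from \eqref{chart}. Otherwise $S$ and $\tilde S$ have the same generation $j$ and the same position in their parents. On $P_S$ only the summands of $S$, of its parent and of its children have nonconstant gradient. The labels of these squares are affine functions of $s_S$. Therefore, at the point $c_S+r_jy\in P_S$,
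\[
(\hat B-2t_je,B')=F_0(y)+s_SF_1(y),
\]
where $F_0,F_1$ depend only on $j$ and on the position, and are $\Theta$-Lipschitz on $S_0$. In this case $\mathcal N=\delta_j^2(|s_S-s_{\tilde S}|^2+|y-\tilde y|^2)$, and \eqref{pairs} follows.

\textbf{Step 3.} Taking expectations in \eqref{pairs} gives $\Var\hat B+\Var B'\le\Theta c$. Hence $\Var B\le\Theta c$ and $|\Cov B|\ge c-\eps^{p_1}\Theta c$. It remains to take $p_1$ large.
\end{proof}

\begin{lemma}\label{lem:window}
For every $j$ there is $\Theta\ge100$ such that, with $\lambda=C_1\alpha_j\log\Theta$:
\begin{itemize}
\item[(i)] $\Theta^4\lambda\le t_j$;
\item[(ii)] $\alpha_i\le3\alpha_j+\mu(|t_i-t_j|-10\lambda)_+$ for all $i$;
\item[(iii)] $\Var B\le\Theta|\Cov B|$ for every random $B\in Z$ with generation in $\I=\{i:|t_i-t_j|\le10\lambda\}$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{alpha}, (ii) holds as soon as $\alpha_i\le2\alpha_j$ on $\I$. Let $L_0=C_1p_1\log100$.

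Suppose first that $\delta_i\ge1$ whenever $|i-j|\le100L_0$. These generations are ordinary. For $\mu$ small they satisfy $|\delta_i/\delta_j-1|\le100^{-p_1}$. Take $\Theta=100^{p_1}$, so that $\I\subset\{|i-j|\le20L_0\}$. Lemma \ref{lem:minors} applies with $\eps=1/100$ and $\alpha=\alpha_j$. For $\mu$ small, (i) follows from \eqref{alpha}.

Otherwise $j$ is within $100L_0$ steps of part (c) of some cycle $J$. Take $\eps=J^{-p_0}/2$ and $\Theta=\eps^{-p_1}$. In parts (b) and (d), $t_i$ grows by $1$ at each step. So for $C_2$ large, all generations within distance $3$ of $\I$ lie in parts (b)--(d), where $\alpha_i=1$. Lemma \ref{lem:minors} applies with $\alpha=1$. Part (a) gives $t_j\ge(1+\mu)^{C_2\log J}$, which implies (i) for $C_2$ large.
\end{proof}

\subsection{Rigidity with linear growth}
\begin{proposition}\label{prop:rigid}
There is $C_*$ such that, for all $A\in\R^{80\times2}$ and $\varphi\in C_c^\infty(Q_1,\R^{80})$,
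\[
\int_{Q_1}E_A(\nabla\varphi)\le C_*\int_{Q_1}E\big(\dist(A+\nabla\varphi,Z)\big).
\]
\end{proposition}
\begin{proof}
All integrals are over $Q_1$. Put $y=\nabla\varphi$, $V=A+y$, $d=\dist(V,Z)$, $H=\int E(d)$ and $T=\jb A$. Note that $d\le1+E(d)$. Let $\Pi$ be the projection onto $e^\perp$, and $b=\Pi y$.

\textbf{Step 1: reductions.} By \eqref{chart} and \eqref{alpha}, $t_0\le|B|\le2e\cdot B$ on $Z$. So $|V|\le2e\cdot V+3d$, and $\int E_A(y)\le\int|V|\le2T+3+3H$. We may thus assume $H\le T$. Then $t_0\le\int(|V|+d)\le10T$. Choose $j$ minimizing $|A-2t_je|$, so that $t_j\le11T$. Let $\alpha=\alpha_j$, and take $\Theta,\lambda$ from Lemma \ref{lem:window}. Then $\alpha\lesssim\mu T$, $\Theta^4\lambda\lesssim T$ and $\lambda\le T$. By \eqref{comp} it suffices to show that $Y:=\int E^T(y)\lesssim H$.

If a point of $Z$ nearest to $V(x)$ has generation $i$, then $|\Pi V|\le d+C\alpha_i$ and
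\begin{equation}\label{near}
|t_i-t_j|\le|A-2t_ie|\le|y|+d+C\alpha_i.
\end{equation}
With Lemma \ref{lem:window}(ii) this yields
\begin{equation}\label{tube}
|\Pi V|\lesssim\alpha+\mu(|y|-\lambda)_++E(d).
\end{equation}
Since $e$ has rank two, $\Pi$ is injective on $\R^{80}\otimes\xi$ for $\xi\ne0$. Its left inverse defines a smooth $0$-homogeneous multiplier $\T$, whose values are gradients, such that $y=\T b$. Also $e\cdot y\ge-2T-E(d)$ in $Q_1$, and $y=0$ outside $Q_1$. Lemma \ref{lem:pos}, applied to $e\cdot\T(b/T)$, gives
\begin{equation}\label{ray}
Y\lesssim H+\int E^T(b).
\end{equation}
As $b=\Pi V-\int\Pi V$, \eqref{tube} and \eqref{ray} give $Y\lesssim H+\alpha^2/T+\mu Y$. We absorb the last term. So we may assume $H\le\alpha^2/T$, and then $Y\lesssim\alpha^2/T$. By \eqref{young}, $\int|y|\lesssim\alpha$. Hence $|\Pi A|\lesssim\alpha$, and \eqref{tube} holds with $b$ in place of $\Pi V$.

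\textbf{Step 2: splitting.} We now regard $Q_1$ as a torus, and let $\T$ act there, annihilating constants. It is still of weak type $(1,1)$, and its $L^p$ norm is $O(p)$ for $p\ge2$. Let $b_1=b\,\mathbf 1_{\{|b|\le C\alpha\}}$ and $b_2=b-b_1$, with $C$ absolute and so large that $|b_2|\lesssim\mu(|y|-\lambda)_++E(d)$. Put $y_i=\T b_i$, so that $y=y_1+y_2$. Let $I=\int|b_1|^2$ and $H'=H+\mu Y$. The $L^p$ bound, with $p$ a small multiple of $\lambda/\alpha$, gives an absolute $c>0$ with
\begin{equation}\label{tail}
\int_{\{|y_1|>\lambda\}}|y_1|^2\lesssim\exp(-c\lambda/\alpha)\,I=\Theta^{-cC_1}I.
\end{equation}
Next write $b_2=b'+b''$ with
\[
|b'|\lesssim\mu(|y_1|-\lambda)_++\mu\min\{|y_2|,T\},\qquad\int|b''|\lesssim H'.
\]
Here $b''$ accounts for the term $E(d)$ and for the set $\{|y|>T\}$. For $0<s\le T$ let $\Psi(r)=\min\{r^2,s^{1/2}r^{3/2}\}$. By Marcinkiewicz interpolation, $\int\Psi(|\T b'|)\lesssim\int\Psi(|b'|)$, uniformly in $s$. By the weak type bound, $\int\Psi(\min\{|\T b''|,T\})\lesssim(sT)^{1/2}H'$. We add these to estimate $\int\Psi(\min\{|y_2|,T\})$, and absorb the term with $y_2$ on the right, $\mu$ being small. This gives
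\begin{equation}\label{y2}
\int\min\{|y_2|,s\}^2\lesssim\Theta^{-cC_1}I+(sT)^{1/2}H'.
\end{equation}

\textbf{Step 3: the minors.} Let $\mathcal R$ be the right-hand side of \eqref{y2} for $s=\lambda$. Let $U$ be the set where $|y_1|$, $|y_2|$ and $d$ are all at most $\lambda$. From \eqref{tail}, \eqref{y2} and $\int\min\{d,\lambda\}^2\lesssim\lambda H$ we get
\begin{equation}\label{good}
\int_U(d^2+|y_2|^2)+\int_{Q_1\setminus U}(\lambda^2+|y_1|^2)\lesssim\mathcal R.
\end{equation}
We claim that $\int|y_1|^2\lesssim\Theta^2\mathcal R$. This is clear if $U$ is empty. Otherwise choose, measurably, a point $B(x)\in Z$ nearest to $V(x)$ for $x\in U$. Outside $U$ let $B$ be constant, equal to one of these values. By \eqref{near} and \eqref{alpha}, all values of $B$ have generation in the interval $\I$ of Lemma \ref{lem:window}, if $C_1$ is large. By \eqref{good}, $\int|B-A-y_1|^2\lesssim\mathcal R$. Since $y_1$ is a periodic gradient, $y_1$ and its minors have zero mean. Lemma \ref{lem:window}(iii), for the Lebesgue measure on $Q_1$, gives
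\[
\|y_1\|_2^2\lesssim\Var B+\mathcal R\lesssim\Theta\big(\|y_1\|_2\sqrt{\mathcal R}+\mathcal R\big),
\]
which proves the claim.

\textbf{Step 4.} For $C_1$ large, $|b_1|\le|y_1|+\min\{|y_2|,\lambda\}$. So
\[
I\lesssim\Theta^2\mathcal R\lesssim\Theta^{2-cC_1}I+TH'.
\]
As $\Theta\ge100$, a large $C_1$ gives $I\lesssim TH'$. With \eqref{y2} for $s=T$ we get $\int\min\{|y|,T\}^2\lesssim TH'$. On $\{|y|>T\}$ we have $|b|\lesssim\mu|y|+E(d)$. Hence $\int E^T(b)\lesssim H'$, and \eqref{ray} becomes $Y\lesssim H+\mu Y$. For $\mu$ small, $Y\lesssim H$.
\end{proof}

\subsection{The integrand}
\textbf{Step 1.} The function $\phi=2C_*E(\dist(\cdot,Z))-\jb\cdot$ is Lipschitz, and smooth near $Z_0$. By Proposition \ref{prop:rigid},
\begin{equation}\label{env}
\int_{Q_1}\phi(A+\nabla\varphi)\ge\int_{Q_1}E_A(\nabla\varphi)-\jb A.
\end{equation}
So $g(A)=\inf_\varphi\int_{Q_1}\phi(A+\nabla\varphi)$ satisfies $-\jb\cdot\le g\le\phi$, with equality throughout on $Z$. It is Lipschitz, and it is quasiconvex by Dacorogna's formula (see the appendix of \cite{KP91}).

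Let $A_0\in Z_0$. By \eqref{env} and \eqref{comp}, $\int\phi_{A_0}(\nabla\varphi)\ge c(A_0)\int E(\nabla\varphi)$ with $c(A_0)>0$. Since $\phi$ is Lipschitz and $C^2$ near $A_0$, we have $\sup_{y\ne0}|\phi_A(y)-\phi_{A_0}(y)|/E(y)\to0$ as $A\to A_0$. Thus $\int\phi_A(\nabla\varphi)\ge0$ for all $\varphi$ when $A$ is near $A_0$, which means $g(A)=\phi(A)$. So $g$ is smooth on an open set $U\supset Z_0$.

\textbf{Step 2.} We smooth $g$ outside $U$ by Richberg's method for plurisubharmonic functions \cite{R68}. Take smooth functions $0\le\psi_i\le1$ whose supports are compact, disjoint from $Z_0$ and locally finite in $\R^{80\times2}$. We require that the interiors of the sets $\{\psi_i=1\}$ cover the complement of $U$. Choose $\eta_i\in(0,1)$ such that $\frac12\jb\cdot+6\eta_i\psi_i$ is convex, and mollifiers $\varrho_i$ with $|g*\varrho_i-g|\le\eta_i$. Let $h_i$ be independent random variables with smooth densities supported in $[-\eta_i,\eta_i]$. Set
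\[
g_i=g*\varrho_i+3\eta_i(2\psi_i-1),\qquad\tilde g=\Ex\max\Big\{g,\ \sup_i(g_i+h_i)\Big\}.
\]
Then $g\le\tilde g\le g+5$. The function $\tilde g+\frac12\jb\cdot$ is an average of suprema of quasiconvex functions, so it is quasiconvex. Where $\psi_i=0$ we have $g_i+h_i<g$. So $\tilde g=g$ on $Z_0$, and locally only finitely many indices matter. Where $\psi_i=1$ we have $g_i+h_i>g$, so near each point outside $U$ we may drop $g$ from the maximum. The averaged maximum of finitely many numbers is a smooth function of them. Hence $\tilde g\in C^\infty$.

\textbf{Step 3.} Let $n\ge2$. Write matrices in $\R^{80\times n}$ as $(A,A')$, with $A$ the first two columns, and define
\[
f(A,A')=\tilde g(A)+\tfrac12\jb A+\tfrac12\jb{(A,A')}.
\]
This function is smooth and satisfies \eqref{H1}. By slicing, it satisfies \eqref{H2} with $\ell=1/2$. Moreover $f\ge0$, and $f=0$ on $Z_0\times\{0\}$. Let $\Om\subset\R^n$ be an open cube with base $\operatorname{int}S_0^4$, and regard $u$ as a function of $(x_1,x_2)$ on $\Om$. Then $\int_\Om f(\nabla u)=0$, so $u$ is a local minimizer. Its gradient is smooth away from $\K\times\R^{n-2}$ and tends to infinity there. Hence $\Sigma_u=\Om\cap(\K\times\R^{n-2})$. Lemma \ref{lem:size} and the mass distribution principle give $\Haus^{n,\beta_0}(\Sigma_u)>0$.\qed

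\end{document}
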